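# A sharp feedback threshold for the control of coherence resonance near a SNIPER bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-delayed feedback control of noise-induced spiking in systems just below a saddle-node bifurcation on a limit cycle (SNIPER), such as semiconductor superlattices. For a feedback signal with a dead zone around the stationary state, the dynamics reduces to a scalar equation with delayed kicks, whose weak-noise limit we analyze. The delay-induced homoclinic bifurcation turns out not to be the onset of coherence. Just above it, the normalized fluctuation of the interspike intervals diverges exponentially as the noise vanishes, and we obtain the exponent. Minimized over all delays, the control strength needed for regular spiking is exactly √3 times that needed for the homoclinic bifurcation. The proof uses an explicit potential for trains of arbitrarily many interacting pulses.

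## I. Introduction

Noise can drive an excitable system into nearly regular oscillations, an effect known as coherence resonance [1]. Time-delayed feedback [2] offers a way to control this regularity [3]. Semiconductor superlattices are a spatially extended example, in which every spike is the passage of charge fronts through the device [4]. For a superlattice below a SNIPER bifurcation, Hizanidis and Schöll [5] found numerically that feedback creates a limit cycle in a homoclinic bifurcation. Beyond it they observed much higher coherence at low noise. Feedback also enhances coherence resonance in a planar SNIPER model [6].

Analytical work has used two-state models [7] or treated the pulses in the delay line as independent [8]. The point process of Zheng and Pikovsky [8] is the closest stochastic theory. Laing and Krauskopf [9] found the equidistant pulse trains of the noise-free theta neuron with delayed kicks, together with their stability. Noise-induced switching between such trains has been studied for self-sustained oscillators [10].

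The feedback leaves the stationary state stable, so coherence at weak noise is decided by rare switching between rest and oscillation. Such switching can cause giant variability [11]. In bistable systems without delay, the variability disappears when one activation barrier exceeds twice the other [12]. With delay the problem is harder, because noise inserts and deletes pulses, and pulses that come close can destroy each other. To our knowledge, the control strength needed for coherence has not been determined.

We determine it here. Section II states the model. Section III introduces the feedback and derives the reduced equation. Section IV treats the delay-induced pulse trains and the cost of disturbing them. Section V states and proves the main theorem.

## II. Superlattice model

In the sequential tunneling model [4,5], the electron densities obey continuity equations with white noise of intensity $D$ added to each tunneling current. Poisson's equation and the voltage constraint give the fields in terms of the densities and the voltage $U$. Collecting the densities and the low-pass filtered current $\bar J$ in a vector $Y$, we have

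$$dY=f(Y,U)\,dt'+D\,G\,dW,\tag{1}$$

with a constant matrix $G$ and physical time $t'$.

We assume only that $f$ is $C^3$ and has a SNIPER bifurcation at $U=U_c$, in the following sense.

- At $U_c$ there is a fixed point $Y_*$ with a simple zero eigenvalue. All other eigenvalues have negative real parts.
- With a suitably scaled left null vector $\psi$, the center coordinate $z=\psi\cdot(Y-Y_*)$ obeys $\dot z=z^2+\beta(U-U_c)+\dots$, where $\beta\neq0$. The noise acts on it: $G^T\psi\ne0$.
- The orbit $\Gamma$ leaving $Y_*$ returns along the center direction.

For the superlattice, the existence of this bifurcation is a numerical result of Ref. [4].

## III. Time-delayed feedback

We apply the Pyragas voltage

$$U(t')=U_0-K\,[\,h(Y(t'))-h(Y(t'-\tau'))\,].\tag{2}$$

The signal $h$ is bounded and Lipschitz, vanishes near $Y_*$, and has pulse area $H=\int h(\Gamma(t'))\,dt'\ne0$. For the superlattice, $h$ is $\bar J$ passed through a dead zone around its stationary value. The dead zone is our modification of the scheme of Ref. [5].

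Put $\varepsilon^2=-\beta(U_0-U_c)>0$ and

$$t=\varepsilon t',\quad \tau=\varepsilon\tau',\quad x=\frac z\varepsilon,\quad \kappa=\frac{\beta KH}{\varepsilon},\quad \nu=\frac{D^2|G^T\psi|^2}{\varepsilon^3}.$$

The sign of $K$ is chosen so that $\kappa>0$. The reduced equation is

$$\dot x=x^2-1+\kappa\sum_j\delta(t-t_j-\tau)+\sqrt\nu\,\xi(t),\tag{3}$$

with unit white noise $\xi=\dot W$. A spike occurs at $t_j$ when $x$ reaches $+\infty$, and $x$ then restarts from $-\infty$. We call the kick at $t_j+\tau$ its *echo*. We use three standard facts.

**(F1) Comparison.** Until the next spike, solutions with the same noise stay ordered. Additional echoes can only advance that spike.

**(F2) Continuity and large deviations.** Let $Z$ be $\sqrt\nu\,W$ plus $\kappa$ times the number of echoes so far. Then $x-Z$ solves a Riccati equation, equivalent to a linear system whose coefficients are polynomials in $Z$. Spike times therefore depend continuously on the noise path and the echo times. By Schilder's theorem [13], probabilities on bounded time intervals have the exponential order $e^{-\mathcal A/\nu}$. Here $\mathcal A=\frac12\int v^2dt$ is the least action of a control $v$ that replaces the noise and produces the event. The corresponding upper and lower bounds are uniform for a bounded number of echoes.

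**(F3) Kramers' law** [13,14]. Without echoes, and starting below $x=1$, the time to the next spike is asymptotically exponentially distributed, with convergence of moments. Its $k$th moment is $\exp[(8k/3+o(1))/\nu]$.

The next statement adds noise and delay to the reduction of Ermentrout and Kopell and of Izhikevich [15].

**Proposition.** Fix $\kappa,\tau,\nu$ and start with one spike in an otherwise empty delay line. As $\varepsilon\to0$, any fixed number of scaled interspike intervals of Eqs. (1), (2) converge jointly in distribution to those of Eq. (3).

*Proof.* The control voltage is $O(\varepsilon)$ and the noise is $O(\varepsilon^{3/2})$. Outside a small $\delta$-neighborhood of $Y_*$, the trajectory therefore follows $\Gamma$ with error $o(1)$. This takes scaled time $O(\varepsilon)$ and emits a signal of area $H+o(1)$.

Inside the neighborhood $h=0$. Let $w$ be the deviation from the center manifold at $U_c$, and let $V=U-U_0$. The drift of $z$ is

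$$z^2(1+O(\delta))+(\beta V-\varepsilon^2)(1+O(\delta))+O(|z||w|+|w|^2).$$

The variable $w$ is exponentially damped and is forced by $O(\varepsilon^2+|V|)$ and by the noise.

At re-entry $w$ decays exponentially while $z$ decays algebraically, so this transient is absorbed in the $O(\delta)$ terms. The forced part satisfies $\int|w|^2dt'=O(\varepsilon^2)$ in probability over times $O(1/\varepsilon)$. Since $|z||w|\le\delta z^2+|w|^2/\delta$, it adds only an input of total size $o(\varepsilon)$ to $z$.

Thus $x$ lies between solutions of Riccati equations whose coefficients differ from those of Eq. (3) by $O(\delta)$. Each echo becomes a step of height $\kappa+O(\delta)$, and the entry and exit values of $x$ tend to $\mp\infty$. At the exit $w=o(1)$, so the trajectory follows $\Gamma$ again. In Eq. (3), echoes almost surely do not coincide with spikes. Induction over the spikes and the continuity in (F2) give the claim, on letting $\varepsilon\to0$ and then $\delta\to0$. ∎

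## IV. Delay-induced dynamics

### A. Pulse trains

Without noise, $x=-\coth t$ after a spike. A single echo arriving a time $u$ after the spike triggers the next one with a latency $\ell$ given by

$$\coth u+\coth\ell=\kappa.\tag{4}$$

A train of $n$ equidistant pulses also satisfies $u+(n-1)(u+\ell)=\tau$. The train with $n=1$ is born in a homoclinic bifurcation at

$$\kappa_h=1+\coth\tau,$$

where its period diverges logarithmically. These results are due to Laing and Krauskopf [9]. Note that $\inf_\tau\kappa_h=2$.

### B. Activation barriers

Write $F_c(d)=2cd^2+\frac23d^3$ and $d^+=\max(d,0)$.

**Lemma 1.** Consider a controlled path of duration $t$ with no echo or spike in its interior, and put $c=\coth t$.

(a) If it ends at $x=-c-d$ with $d\ge0$, the action spent in $x<-1$ is at least $F_c(d)$. If it starts at $x=c+d$, the same holds for the action spent in $x>1$.

(b) Let $0\le d\le2c$. If it starts with a spike and ends at $x\ge-c+d$, its action is at least $F_c(-d)$. The same holds if it starts at $x\le c-d$ and ends with a spike.

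*Proof.* The deviation $y(s)=-x(s)-\coth s$ obeys $\dot y=-(2\coth s+y)y-v$. It starts at $0$ after a spike and at $-\infty$ otherwise. Put $g=(2c+y)y$. Since $\coth s\ge c$, for $y\ge-2c$ we have

$$\frac{d}{ds}F_c(y)\le-2g^2-2gv\le\frac{v^2}2 .$$

Integrate from the last zero of $y$ before it reaches $d$, or $-d$ in case (b). The remaining claims follow from the symmetry $(t,x)\to(-t,-x)$. ∎

Let $S(\tau)$ be the least action that produces a spike within time $\tau$ of the previous one, without an echo. Lemma 1(b) with $d=2c$ gives

$$S(\tau)\ge\tfrac83\coth^3\tau>\tfrac83 .\tag{5}$$

Let $A(\kappa,\tau)$ be the least action that makes a single echo fail, so that no spike ever follows it. If $J(y)$ is the least action needed to be at $x=-y$ when the echo arrives, then

$$A=\min_y\,[\,J(y)+F_1((\kappa-y-1)^+)\,].\tag{6}$$

The second term is a lower bound by Lemma 1(a), and it is attained by reversing the drift. The least action $A_\Lambda$ that prevents a spike up to time $\tau+\Lambda$ tends to $A$ as $\Lambda\to\infty$, again by Lemma 1(a).

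We have $A>0$ exactly when $\kappa>\kappa_h$. By (F1), $A$ is nondecreasing in $\tau$. Put $a=\kappa/2-1$. For $\kappa>\kappa_h$,

$$2F_1\!\Big(\frac{\kappa-\kappa_h}2\Big)\le A\le A_\infty:=2F_1(a)=4a^2+\tfrac43a^3 .\tag{7}$$

The lower bound follows from Lemma 1(a) and convexity. For the upper bound, let $\tau\to\infty$ and reverse the drift from $-1$ to $-1-a$ before the echo, and from $1+a$ to $1$ after it. Hence $A\to A_\infty$ as $\tau\to\infty$. Two values will matter:

$$A_\infty=\tfrac83\ \text{ at }\ \kappa=2\sqrt3,\qquad A_\infty=\tfrac{16}3\ \text{ at }\ \kappa=4 .$$

### C. A potential for interacting pulses

At a spike, let $u_1<\dots<u_n=\tau$ be the waiting times for the $n$ pending echoes. Let $u_0=-\ell'$ be the time of the latest delivered echo. These data form a Markov chain. If the next interval has length $T$ and contains $m$ echoes, $n$ changes to $n+1-m$.

Let $\kappa>2$. For $P=e^{-2u}$ put $s(P)=P/(1-P)$, so that $\coth u=1+2s(P)$. Define

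$$\Omega=\{(p,q)\in[0,1)^2:\ s(p)+s(q)<a\}.$$

Its curved boundary is Eq. (4), and $\Omega\subset[0,P_0]^2$ with $P_0=a/(1+a)$. Writing $|\cdot|$ for area, put

$$C=\frac{A_\infty}{|\Omega|},\qquad \chi(t)=C\,|\Omega\cap\{p>e^{-2t}\}| .$$

The potential is

$$\Psi=C\sum_{i=1}^n e^{-2(u_i-u_{i-1})}+\chi(\ell')-nA_\infty .\tag{8}$$

For $P=e^{-2u}$ and $Q=e^{-2\ell}$ define $B(P,Q)=CPQ+\chi(u)+\chi(\ell)-A_\infty$. By inclusion and exclusion, as in Young's inequality,

$$\frac{B(P,Q)}C=|\Omega\cap\{p>P,\,q>Q\}|+|([0,P]\times[0,Q])\setminus\Omega| .\tag{9}$$

At most one of the two terms is nonzero. Thus $B\ge0$, and for $P,Q>0$ it vanishes exactly on the curve (4).

Consider one interval with $m\ge1$. Put $P=e^{-2u_1}$, $Q'=e^{-2\ell'}$, $\ell=T-u_m$, $Q=e^{-2\ell}$ and $G_i=e^{-2(u_{i+1}-u_i)}$. Equation (8) gives

$$\Delta\Psi=Ce^{-2T}+\chi(u_1)+\chi(\ell)+(m-2)A_\infty-C\sum_{i=1}^{m-1}G_i-B(P,Q').\tag{10}$$

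In particular,

$$\Delta\Psi=B(P,Q)-B(P,Q')\qquad(m=1).\tag{11}$$

For $m=0$ we have $\Delta\Psi\le Ce^{-2T}$, because $0\le\chi\le A_\infty$.

**Lemma 2.** Let $2\sqrt3\le\kappa\le4$. Every controlled interval has action $\mathcal A\ge\Delta\Psi$. If $m=1$, then $\mathcal A\ge B(P,Q)$. Both statements also hold for an interval that is cut off at $T=\tau+\Lambda$, provided $\coth\tau+\coth\Lambda<\kappa$.

*Proof.* We have $\sqrt3-1\le a\le1$. Integration gives

$$|\Omega|=\frac a{2+a}-\frac{2\ln(1+a)}{(2+a)^2}.$$

The inequality $\ln(1+a)\le a(6+a)/(6+4a)$ then yields $C\le\frac23(3+2a)(2+a)^2$, and so

$$C\le30,\qquad C<8(1+a)^2 .\tag{12}$$

We also use $\coth^3t\ge\exp(6e^{-2t})\ge16\,e^{-2t}$.

*No echo.* Equation (5) gives $\mathcal A\ge\frac83\coth^3T\ge Ce^{-2T}\ge\Delta\Psi$.

*One echo, late spike.* Put $s=s(P)$, $s'=s(Q)$, $c=1+2s$ and $c'=1+2s'$. Suppose $\lambda=a-s-s'\ge0$. If $x=-c-d$ just before the echo and $x=c'+d'$ just after it, then $d+d'=2\lambda$. Lemma 1(a) and convexity give

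$$\mathcal A\ge2F_1(\lambda)=\int_0^\lambda4r(2+r)\,dr .$$

By Eq. (9),

$$B=C\iint_{i,j\ge0,\ i+j<\lambda}\frac{di\,dj}{(1+s+i)^2(1+s'+j)^2}.$$

For fixed $s+s'$ this is convex and symmetric in $s,s'$, so it is largest at $s'=0$. Therefore

$$2F_1(\lambda)-B\ge\int_0^\lambda r(2+r)\left[4-\frac{C}{(1+r)(2+r)(1+a-r)^2}\right]dr .$$

The right side vanishes at $\lambda=0$ and, by the definition of $C$, at $\lambda=a$. The bracket is concave, since the fraction is log-convex. It is positive at $r=0$ by Eq. (12). It can thus change sign only once, from positive to negative, and the integral is nonnegative on $[0,a]$.

*One echo, early spike.* Now let $\lambda=s+s'-a>0$. By Lemma 1(b),

$$\mathcal A\ge F_c(-d)+F_{c'}(-d')$$

for some $d,d'\ge0$ with $d+d'=2\lambda$, unless one of these deviations exceeds the range of that lemma.

If $d\ge3c/2$, Lemma 1(b) already gives $\mathcal A\ge\frac94c^3\ge36P\ge B$. The case $d'\ge3c'/2$ is the same. Otherwise $F_c(-d)\ge cd^2$ and $F_{c'}(-d')\ge c'd'^2$.

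Let $\Sigma$ be the area of $\{0\le i\le s,\ 0\le j\le s',\ i+j\ge a\}$. Equations (9) and (12) give $B\le8\Sigma\le4\lambda^2$. We use $c+c'=\kappa+2\lambda$ and

$$kd^2+k'd'^2\ge4\lambda^2\frac{kk'}{k+k'} .$$

By symmetry we may take $c\le c'$. There are three cases.

- If $\lambda\le\frac12$, then $d,d'\le1$ and we may take $k=2c-\frac23$, $k'=2c'-\frac23$. Both are at least $\frac43$ and their sum is at least $\frac{16}3$. Hence $kk'/(k+k')\ge1$ and $\mathcal A\ge B$.
- If $\lambda>\frac12$ and $c\ge2$, take $k=c$, $k'=c'$. Again $kk'/(k+k')\ge1$.
- If $\lambda>\frac12$ and $c<2$, then $c+c'\ge4$, so $cc'/(c+c')\ge1-(2-c)^2/4$. Also $s<\frac12<\lambda$, so $8\Sigma\le4[\lambda^2-(\lambda-s)^2]\le4\lambda^2[1-(2-c)^2]$. Hence $\mathcal A\ge B$.

*Several echoes.* Put $G_0=P$ and $G_m=Q$. Apply the late-spike estimate to each echo and its two adjacent stretches. The contributions add, because the action before an echo is spent in $x<-1$ and the action after it in $x>1$. Thus

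$$\mathcal A\ge C\sum_{i=1}^m|\Omega\cap\{p>G_{i-1},\,q>G_i\}| .$$

Since $P_0\le\frac12$, we have $(P_0-P)^+\le(1-P)/2$. Including the factor $C$, the terms of the sum are therefore bounded below as follows:

- the first by $\chi(u_1)-CG_1(1-P)/2$;
- the last by $\chi(\ell)-CG_{m-1}(1-Q)/2$;
- every other one by $A_\infty-C(G_{i-1}+G_i)/2$.

Finally, $e^{-2T}=PQ\,G_1\cdots G_{m-1}\le(PG_1+QG_{m-1})/2$. Summing and comparing with Eq. (10) gives $\mathcal A\ge\Delta\Psi$.

For a cut-off interval only the late-spike estimate is needed, and it does not use the final spike. ∎

The bounds persist when echoes coincide with each other or with a spike. For $m\ge2$ the affected terms are zero. For $m=1$ one has $B\le Ce^{-2T}$, which the no-echo estimate covers.

## V. Control of coherence resonance

We quantify regularity by the normalized fluctuation of the interspike intervals [1] and by its local version:

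$$R_T^2=\frac{\langle T^2\rangle-\langle T\rangle^2}{\langle T\rangle^2},\qquad R_{\rm loc}^2=\frac{\langle(T_{j+1}-T_j)^2\rangle}{2\langle T\rangle^2}.$$

The averages refer to the stationary spike sequence of Eq. (3). The two measures agree for independent intervals. If $R_{\rm loc}\to0$ and $\langle T\rangle$ stays bounded, the variance estimated from any fixed number of successive intervals tends to zero in the mean.

**Theorem.** Fix $\kappa,\tau>0$ and let $\nu\to0$.

(a) If $\kappa<\kappa_h$, then $R_T\to1$ and $R_{\rm loc}\to1$.

(b) If $0<A<\min(S,\frac{16}3)$, then both $\nu\ln R_T^2$ and $\nu\ln R_{\rm loc}^2$ tend to $\min(A,\frac{16}3-A)>0$.

(c) If $\frac{16}3<A<S$, put $\ell=\operatorname{arcoth}(\kappa-\coth\tau)$ and $I(t)=\int_0^t\sinh^4s\,ds$. Then

$$\frac{R_T^2}{\nu}\to\frac{I(\ell)+I(\tau)\sinh^4\ell/\sinh^4\tau}{(\tau+\ell)^2}.$$

(d) If $A>\frac{16}3$, or if $\kappa>2\sqrt3$ and $\tau$ exceeds some $\tau_1(\kappa)$, then $\langle T^2\rangle$ and $R_T$ stay bounded and $R_{\rm loc}\to0$.

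For $\kappa\le2\sqrt3$, Eqs. (5) and (7) give $A\le\frac83<S$. Every delay off the homoclinic line then falls under (a) or (b), and the spiking is irregular. For every $\kappa>2\sqrt3$, long delays make it regular by (d). **The threshold for regular spiking is therefore $\kappa=2\sqrt3$, compared with $\kappa=2$ for the onset of oscillations.** In physical units it is

$$|K|=\frac{2\sqrt{3\,|\beta(U_0-U_c)|}}{|\beta H|}.$$

In regime (b) the best regularity lies away from zero noise. In regime (c) it is approached as the noise vanishes, so the resonance is destroyed. By Eq. (5), regime (c) is nonempty whenever $\coth^3\tau>2$.

### A. Stationarity

Call an interval a *pause* if $T>\tau+\Lambda$, where $\Lambda$ is a large constant. After a pause $n=1$, and the spike sequence regenerates.

Call an interval *short* if it contains at most one echo and lasts less than $t_0$. In such an interval $x$ passes without an echo from $-\infty$ to $-\kappa/2$, or from $\kappa/2$ to $+\infty$. By Lemma 1(b) and (F2), its probability given the past is at most $e^{-S_0/\nu}$ for small $\nu$, where $S_0\to\infty$ as $t_0\to0$.

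Let $N_i$ count the spikes in the $i$th of consecutive windows of length $\tau$. Window $i+1$ contains $N_i$ echoes, so

$$N_{i+1}\le1+\frac\tau{t_0}+\frac{N_i}2+\#\{\text{short intervals in window }i+1\}.\tag{13}$$

For small $\nu$, each interval is short with conditional probability below $\frac14$. Truncating $N_{i+1}$ and then removing the truncation gives $E[N_{i+1}\mid\text{past}]\le\text{const}+\frac23N_i$.

The chain thus returns to bounded $n$ after a finite mean number of spikes. From there, a strongly negative control shows that a pause has probability bounded below. Pauses therefore recur after a finite mean number of spikes, and the stationary sequence exists and is unique.

### B. One pulse in the delay line: proof of (a)–(c)

Let $T_0$ be an interval that starts with $n=1$. By (F1), every interval is bounded above by a copy of $T_0$ that is independent of the past. By (F2),

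$$e^{-(A+o(1))/\nu}\le P(T_0>\tau+\Lambda)\le e^{-(A_\Lambda-o(1))/\nu}.\tag{14}$$

The lower bound already holds for paths that fall back to the node $x=-1$. Combining this with (F3) and letting $\Lambda\to\infty$ gives

$$\nu\ln\langle T_0^k\rangle\to(8k/3-A)^+ .\tag{15}$$

Let $p_n$ be the stationary law of $n$. The number $n$ increases only by one, and only if $m=0$. From any state this has probability at most $e^{-(S-o(1))/\nu}$.

If $n\ge2$, it decreases whenever no spike occurs before the second echo. Align the first echo with the echo in $T_0$. Since $u_1\le\tau$ and $u_2-u_1\le\tau$, (F1) shows that this has probability at least $P(T_0>2\tau)\ge e^{-(A+o(1))/\nu}$.

Balancing the probability flux between $\{1,\dots,n\}$ and its complement gives

$$p_{n+1}\le p_n\,e^{-(S-A-o(1))/\nu}.$$

If $A<S$, then $1-p_1$ is exponentially small. Moreover,

$$p_1\langle T_0^k\rangle\le\langle T^k\rangle\le\langle T_0^k\rangle .$$

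In case (a) the echo fails with probability tending to one. Successive intervals are asymptotically independent exponential variables, and (F3) gives the claim.

In case (b), Eq. (15) gives the exponent $\frac{16}3-A-2(\frac83-A)^+=\min(A,\frac{16}3-A)$ for $R_T^2$. A pause is followed by an independent copy of $T_0$, which is not a pause with probability tending to one. This gives the same exponent as a lower bound for $R_{\rm loc}^2$. The upper bound follows from $R_{\rm loc}^2\le2R_T^2$.

In case (c), pauses, states with $n>1$, and noise paths that are not uniformly small all contribute exponentially little to the variance. For small noise paths, $T_0$ is a Lipschitz function of the path and is differentiable at zero. Its variance is therefore given to leading order by linearization. A displacement $\delta x$ shifts the spike by

- $-\delta x\,\sinh^2s\,\sinh^2\ell/\sinh^2\tau$, if applied at time $s<\tau$;
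- $-\delta x\,\sinh^2s$, if applied after the echo, a time $s$ before the spike.

Integrating the squares of these coefficients proves (c). ∎

### C. Many pulses: pauses are negligible

Under the hypotheses of (d) we first show that the stationary probability $r$ of a pause obeys

$$r\le e^{-(16/3+b)/\nu}\quad\text{for some }b>0 .\tag{16}$$

If $A>\frac{16}3$, this follows from Eq. (14). By Eq. (7), that covers $\kappa>4$ at long delay.

Now let $2\sqrt3<\kappa\le4$, so that $A_\infty>\frac83$. Choose $\theta\in(0,1)$ and a small $\delta>0$ with

$$\gamma:=\theta A_\infty-\tfrac83-8\delta>0,$$

and an integer $k_*\ge2$ with $\gamma k_*>6$. We show that a train survives for at least $\frac12e^{\gamma k_*/\nu}$ spikes on average.

*Step 1: levels.* On an equidistant train, $\Psi=n(CPQ-A_\infty)+\chi(\ell)$. The rectangle under a point of the curve (4) is a proper part of $\Omega$, so $\max CPQ<A_\infty$ on that curve. Hence there is an $n_*$, independent of $\tau$, such that $\Psi\le-k_*A_\infty$ on all trains with $n>n_*$. Give these trains the level $k_*$.

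A train with $n\le n_*$ has period at least $\tau/n_*$. For large $\tau$, one of $u,\ell$ is therefore large and the other is close to $\ell_0=\operatorname{arcoth}(\kappa-1)$. Note that $\chi(\ell_0)=0$ and $\chi(\infty)=A_\infty$. Put $k=n$ if $u$ is large and $k=n-1$ if $\ell$ is large. Then $|\Psi+kA_\infty|<\delta$. Give the train the level $\min(k,k_*)$.

Fix a sufficiently large $\tau$. Choose $\Lambda$ so large that $\Psi>-\delta$ after an interval cut off at $\tau+\Lambda$. Choose $t_0$ so small that $S_0\ge k_*A_\infty$.

Start on the one-pulse train. Stop at the first pause, cut off at $\tau+\Lambda$, or at the first short interval. Give the stopped state the level $0$. Until then, Eq. (13) keeps $n$ below an integer $M$, so the states lie in a compact set.

The *core* is a small neighborhood of the equidistant trains, on which the above bounds for $\Psi$ hold up to the error $\delta$. Core states inherit the level of their train.

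*Step 2: dissipation.* For each interval define

$$\mathcal D=\begin{cases}\frac83(1-\theta),&m=0,\\ \theta B(P,Q')+(1-\theta)B(P,Q),&m=1,\\ 0,&m\ge2 .\end{cases}$$

Lemma 2 and Eqs. (5) and (11) give $\theta\Delta\Psi+\mathcal D\le\mathcal A$. For each $m$ the left side is a bounded continuous function of the state and $T$. The Laplace form of (F2) therefore gives, uniformly in the state,

$$E\,e^{(\theta\Delta\Psi+\mathcal D)/\nu}\le e^{o(1)/\nu}.\tag{17}$$

Suppose $M$ successive intervals have $m=1$ and $\mathcal D=0$. Then $(P_j,Q_j)$ and $(P_j,Q_{j-1})$ both lie on the curve (4). All these intervals are therefore equal, and the final state is an equidistant train. By compactness there is an $\eta>0$ such that any such run with total dissipation below $\eta$ ends in the core. Take $\eta\le\frac83(1-\theta)$.

Any block of $L=M(M+1)$ intervals contains either an interval with $m=0$ or a run of $M$ intervals with $m=1$. Indeed, without the former, $n$ can decrease at most $M-1$ times. Hence every block that avoids the core dissipates at least $\eta$.

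*Step 3: downward transitions.* Sample the chain at its first visit to the core at least two intervals after the previous sample, or when it stops. Iterate Eq. (17) and apply Markov's inequality. The probability that the next sample comes after $j$ intervals, with $\Psi$ increased by at least $y$, is at most

$$\exp\!\Big[-\frac{\theta y+\eta\lfloor(j-3)^+/L\rfloor-j\,o(1)}{\nu}\Big].$$

Summing over $j$ gives at most $e^{-(\theta y-\delta)/\nu}$.

Since $\Psi$ is bounded, the same estimate bounds the mean number of intervals per sample. A stop at a short interval thus has probability $O(e^{-k_*A_\infty/\nu})$ per sample. Any other drop by $i$ levels requires $y\ge iA_\infty-2\delta$. Therefore

$$P(\text{level drops by }i)\le e^{-(i\theta A_\infty-4\delta)/\nu}.\tag{18}$$

*Step 4: upward transitions.* Fix a large time $\Lambda_1$, chosen before $\tau$ so that $\tau/n_*\gg\Lambda_1$. Consider a core state of level $k<k_*$.

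- If $u$ is large, then $n=k$. A control of action below $\frac83+\delta$ produces a spontaneous spike at time $\Lambda_1$, well before the next echo.
- If $\ell$ is large, then $n=k+1$ and the next echo leaves $x$ close to $1$. A control of action below $\delta$ produces the spike a time $\Lambda_1$ after that echo.

In both cases let the following interval run without control. There are then $k+1$ pending echoes, all gaps are at least $\Lambda_1-1$, and the last latency is close to $\ell_0$. For large $\Lambda_1$ this gives $\Psi<-(k+1)A_\infty+\delta$.

By (F2), these two intervals occur with probability at least $e^{-(8/3+2\delta)/\nu}$. By the estimate of Step 3, the next sample then has level at least $k+1$ with probability tending to one. Hence

$$P(\text{level rises})\ge e^{-(8/3+3\delta)/\nu}.\tag{19}$$

*Step 5: survival time.* Put $\varphi(k)=e^{-\gamma k/\nu}$. For $1\le k<k_*$, Eqs. (18) and (19) bound the mean relative change of $\varphi$ per sample by

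$$-\tfrac12e^{-(8/3+3\delta)/\nu}+\sum_{i\ge1}e^{-[i(8/3+8\delta)-4\delta]/\nu}<0 .$$

At $k=k_*$ the mean increase of $\varphi$ is at most $\varphi(k_*)$. The chain starts with $\varphi(1)\le\frac12$ and stops with $\varphi(0)=1$. By optional stopping, the mean number of samples is at least $1/(2\varphi(k_*))$.

The mean number of intervals between pauses equals $1/r$ and is at least this large. So $r\le2e^{-\gamma k_*/\nu}$, which proves Eq. (16).

### D. Regularity: proof of (d)

By (F1), (F3) and Eq. (16), pauses contribute $o(1)$ to $\langle T^2\rangle$. All other intervals are at most $\tau+\Lambda$, so $\langle T^2\rangle$ is bounded.

The rest of the argument uses only Eqs. (8)–(11), which hold for all $\kappa>2$. Stationarity of $n$ gives $\langle m\rangle=1$. Therefore

$$\langle(m-1)^+\rangle=P(m=0)\to0 .$$

Since $|\Delta\Psi|\le\text{const}\,(1+m)$, stationarity also gives $\langle\Delta\Psi\rangle=0$. The intervals with $m\neq1$ contribute $o(1)$ to this mean. Equation (11) then yields

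$$\langle B(P,Q');\,m=1\rangle=\langle B(P,Q);\,m=1\rangle+o(1).$$

The right side tends to zero. Indeed, the noise is uniformly small on $[0,\tau+\Lambda]$ with probability tending to one. By continuity, an interval with one echo that is not a pause then nearly satisfies Eq. (4).

Outside pauses, $P$ and $Q$ are at least $e^{-2(\tau+\Lambda)}$. It follows that $(P_{j-1},Q_{j-1})$, $(P_j,Q_{j-1})$ and $(P_j,Q_j)$ all approach the curve (4) in probability. This curve is the graph of a strictly decreasing function, so $T_j-T_{j-1}\to0$ in probability. The convergence holds in mean square because pauses are negligible.

Finally, $u+\ell$ has a positive minimum on the curve, so $\langle T\rangle$ is bounded away from zero. Thus $R_T$ is bounded and $R_{\rm loc}\to0$. ∎

## VI. Conclusions

Near a SNIPER bifurcation, a delay-induced limit cycle is not enough for coherence at weak noise. For $\kappa_h<\kappa\le2\sqrt3$, feedback makes the interval statistics exponentially less regular than in the uncontrolled system, whatever the delay. A record shorter than the lifetime of a pulse train will miss the pauses responsible for this.

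A single circulating pulse makes pauses negligible only when $A>\frac{16}3$, which requires $\kappa>4$. A long delay line lowers the threshold to $2\sqrt3$, because it stores several pulses and noise replaces lost ones faster than it deletes them. The potential (8) shows that interactions between the pulses cannot undo this gain. The ratio $\sqrt3$ to the homoclinic threshold is independent of all device parameters.

The results have three limits.

1. They concern the scaling limit of Sec. III, taken before the long-time average and the weak-noise limit. They do not predict the numerical values of Ref. [5].
2. Without the dead zone, the slow tail of the current adds a term of the same order as the echo. We have not treated that term.
3. In regime (d) we do not determine which number of pulses the noise selects. There we prove that $R_T$ is bounded and $R_{\rm loc}$ vanishes, while $R_T\to0$ is proved in regime (c).
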